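\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\tran}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

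\title[The largest eigenvalue of Wigner matrices with regular tails]{Large deviations for the largest eigenvalue of Wigner matrices with regular sub-Gaussian tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle for the largest eigenvalue of a real Wigner matrix with sub-Gaussian entries, assuming only that the log-Laplace transform $\Lambda$ of the entries is such that $\Lambda(t)/t^2$ has a limit at $+\infty$ and a limit at $-\infty$. This removes three further hypotheses from a theorem of Cook, Ducatez and Guionnet, and it covers all bounded entry distributions. The remaining hypothesis cannot be dropped: we construct a symmetric law with $\Lambda''$ bounded for which no large deviation principle holds.

The rate function is given by a minimization problem that does not involve the dimension. We deduce that its gap to the GOE rate function is non-decreasing, so there is at most one transition to non-universality. For Bernoulli entries with a small parameter we show that a large deviation produces a macroscopic coordinate in the top eigenvector, contrary to a conjectured description of the bounded case.
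\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The largest eigenvalue of a random matrix governs tests for a weak signal in noise \cite{BDMN} and enters the count of critical points of random landscapes \cite{ABC}. Both applications require the probability that this eigenvalue lies far from its usual position. For Gaussian matrices that probability can be computed from the joint density of the eigenvalues. For other entry distributions no such density is available, and the answer may depend on the distribution.

Let $\mu$ be a probability measure on $\R$ with mean zero and variance one. Let $X_{ij}=X_{ji}$, $1\le i\le j\le N$, be independent with law $\mu$, and define the Wigner matrix $H$ by
\begin{equation}\label{def:H}
H_{ij}=N^{-1/2}X_{ij}\quad(i\ne j),\qquad H_{ii}=(2/N)^{1/2}X_{ii}.
\end{equation}
Write $\lam_1=\lam_1(H)$ for its largest eigenvalue and $v_1$ for an associated unit eigenvector. Set
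\[
\Lambda(t):=\log\int e^{ty}\,d\mu(y),\qquad \psi(t):=\Lambda(t)/t^2,\qquad \psi(0):=\tfrac12 .
\]
Throughout, $\mu$ is \emph{sub-Gaussian}, that is, $\psi^*:=\sup_\R\psi<\infty$. It is \emph{sharp sub-Gaussian} if $\psi^*=\frac12$. The standard Gaussian law $\gamma$ gives the Gaussian Orthogonal Ensemble (GOE).

\subsubsection*{Typical behavior}
The empirical spectral distribution of $H$ converges to the semicircle law $\sigma$ on $[-2,2]$ \cite{Wigner}, and $\lam_1\to2$ in probability \cite{FK}. Neither limit depends on $\mu$.

\subsubsection*{Large deviations}
Ben Arous, Dembo and Guionnet \cite{BDG} proved that for the GOE, $\lam_1$ satisfies a large deviation principle (LDP) with speed $N$. The rate function is infinite below $2$, and equals
\[
I^\gamma(x):=\frac12\int_2^x\sqrt{t^2-4}\,dt\qquad\text{for }x\ge2 .
\]
Ma\"ida \cite{Maida} treated rank-one deformations of the GOE, and Augeri \cite{Augeri} treated entries with stretched exponential tails, where the speed is lower. Guionnet and Husson \cite{GH} introduced the method of tilting by spherical integrals and showed that $I^\gamma$ is also the rate function for sharp sub-Gaussian entries. Augeri, Guionnet and Husson \cite{AGH} found that other sub-Gaussian laws can have a different rate for large $x$. The most general LDP for the model \eqref{def:H} that we know of is due to Cook, Ducatez and Guionnet.

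\begin{theorem}[{\cite[Theorem 2.9]{CDG}}]\label{thm:CDG}
Suppose that
\begin{enumerate}[\upshape(H1)]
\item $\sup_\R\Lambda''<\infty$;
\item $\psi$ has limits at $+\infty$ and at $-\infty$, and they are equal;
\item $\psi^*=\sup_{t\ge0}\psi(t)$.
\end{enumerate}
Then $\lam_1$ satisfies an LDP with speed $N$ and a good rate function.
\end{theorem}

Their rate function is the limit of a sequence of minimax problems depending on $N$. They show that it agrees with $I^\gamma$ near $2$, and that it is smaller for large $x$ when $\psi^*>\frac12$. In \cite[Section 3]{CDG} they ask whether the set where the two functions agree is connected, and whether (H3) and the equality in (H2) can be removed. They conjecture that the LDP may fail without (H1) and the existence of the limits. They also conjecture that for bounded entries the localized part of $v_1$ is spread over about $\sqrt N$ coordinates.

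Related results are known for deformed matrices \cite{McKenna}, variance profiles \cite{DGH}, sparse matrices \cite{AB} and, recently, the spectral radius of non-Hermitian matrices \cite{Han}. None of them covers the model \eqref{def:H} outside the sharp sub-Gaussian class.

\subsection{Our contributions}
We settle the questions and conjectures just listed.

\begin{theorem*}[Informal; see Theorems \ref{thm:LDP}, \ref{thm:single}, \ref{thm:osc} and \ref{thm:hub}]
If $\psi$ has a limit at each of $\pm\infty$, then $\lam_1$ satisfies an LDP with speed $N$, whose rate function $I^\mu$ is given by the dimension-free formula \eqref{def:I}. In addition:
\begin{itemize}
\item (Single transition). The difference $I^\gamma-I^\mu$ is non-decreasing on $[2,\infty)$.
\item (Oscillating tails). If the limits do not exist, the LDP can fail, even for a symmetric law satisfying {\upshape(H1)} and {\upshape(H3)}.
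\item (Bounded entries). For Bernoulli entries with a small parameter, $v_1$ has a coordinate of order one with high probability conditionally on $\lam_1\ge x$.
\end{itemize}
\end{theorem*}

Thus (H1), (H3) and the equality of the limits are all unnecessary, while the existence of the limits cannot be omitted. One consequence is an LDP at both spectral edges of a centered dense Erd\H os--R\'enyi graph, for every edge density.

\subsection{Innovations of the proof}
Several ingredients come from earlier work. Our Gaussian integrals are a variant of the spherical integrals of \cite{GH}. From \cite{CDG} we take the ideas of fixing the localized part of $v_1$ by a union bound, restricting the integral accordingly, and separating scales by pigeonholing. Tilting along vectors with entries of order $N^{-1/4}$ appears in \cite{AGH,CDG}. Augeri and Basak \cite{AB} used a Schur complement around the large coordinates of $v_1$ for sparse matrices, and their rate function has analogues of our variables $a$ and $b$. In their regime the rest of the matrix does not deviate at the relevant speed, whereas here it does. The new points are the following.
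\begin{enumerate}
\item We tilt three independent blocks of $H$ separately, and use a spherical-type integral only for the delocalized block. The cost of that block has a closed form, so the minimax problem of \cite{CDG} is replaced by a minimization.
\item A scaling of this formula shows that $I^\mu$ is strictly increasing. It is therefore enough to estimate $\P(\lam_1\ge x)$. The continuity and Markov chain arguments of \cite{CDG}, which rely on (H1), are not needed.
\item The admissible strategies are stable under an Ornstein--Uhlenbeck interpolation. This gives the single transition.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{sec:results} contains the statements, Section \ref{sec:open} some open questions, and Section \ref{sec:ideas} a sketch of the argument. Section \ref{sec:notation} fixes notation and lists the results we quote. In Section \ref{sec:main} we state the main estimates and derive Theorems \ref{thm:LDP}, \ref{thm:single}, \ref{thm:osc}(a) and \ref{thm:hub} from them. These estimates are proved in Sections \ref{sec:spike}--\ref{sec:rate}, and the counterexample is built in Section \ref{sec:osc}.

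\section{Main results}\label{sec:results}

\subsection{Model assumptions}
Besides sub-Gaussianity, our only hypothesis is that
\begin{equation}\label{L}\tag{L}
\text{the limits }\ \psi(+\infty):=\lim_{t\to+\infty}\psi(t)\ \text{ and }\ \psi(-\infty):=\lim_{t\to-\infty}\psi(t)\ \text{ exist.}
\end{equation}

\begin{example}
The following laws, once standardized, satisfy \eqref{L} but are not covered by Theorem \ref{thm:CDG}.
\begin{enumerate}[(i)]
\item The Bernoulli law with parameter $p>\frac12$ violates (H3). Like every bounded law, it has $\psi(\pm\infty)=0$.
\item The law of the modulus of a Gaussian variable has $\psi(-\infty)=0<\psi(+\infty)$.
\item The law with atoms at $\pm k^2$, $k\ge1$, of mass proportional to $e^{-k^5}$ has $\psi(\pm\infty)=0$ but violates (H1). Indeed, the tilted mean $\Lambda'(t)$ passes through the midpoint of every gap in the support, and there the tilted variance $\Lambda''(t)$ is at least a quarter of the squared length of the gap.
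\end{enumerate}
\end{example}

\subsection{The large deviation principle}
Let $\cB$ be the set of finitely supported real sequences $z$ with $\ell^2$-norm $\|z\|\le1$. The rate function is built from three quantities.

First, let $X_1,X_2,\ldots\sim\mu$ and $g\sim\gamma$ be independent. For $z\in\cB$ and $b\ge1$ put
\begin{equation}\label{def:Gamma}
Y_z:=\sum_iz_iX_i+\sqrt{1-\|z\|^2}\,g,\qquad
L_z(\theta):=\log\E e^{\theta Y_z^2},\qquad
\Gamma_z(b):=\sup_{\theta\ge0}\{\theta b-L_z(\theta)\}.
\end{equation}
Since $\E Y_z^2=1$, this is the Cram\'er rate function of $Y_z^2$ on $[1,\infty)$. It is convex and non-decreasing, with $\Gamma_z(1)=0$. For $z=0$ we have $\Gamma_0(b)=\frac12(b-1-\log b)$.

Second, with $z_\pm$ the positive and negative parts of $z$, put
\begin{equation}\label{def:Q}
Q(z):=\sup_m\iint\psi(st)\,d\bar m(s)\,d\bar m(t),\qquad
\bar m:=m+\|z_+\|^2\delta_{+\infty}+\|z_-\|^2\delta_{-\infty}.
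\end{equation}
Here $m$ runs over finitely supported non-negative measures on $\R\setminus\{0\}$ of mass $1-\|z\|^2$, and products involving $\pm\infty$ follow the rule of signs. Note that $0\le Q\le\psi^*$.

Third, for $x\ge2$ and $\rho\in[0,\infty]$ put
\begin{equation}\label{def:K}
K(x,\rho):=\frac12\int_\rho^\infty\Big(x-t-\frac1t\Big)_+dt .
\end{equation}
This is the upper tail rate for the GOE deformed by a rank-one matrix of size $\rho$, the model of \cite{Maida}, although we shall not use that fact. Let $\rho_x(a,b):=b/(x-a)$ if $a<x$ and $\rho_x(a,b):=\infty$ otherwise, and abbreviate $K_x(a,b):=K(x,\rho_x(a,b))$. Define $I^\mu(x):=\infty$ for $x<2$ and
\begin{equation}\label{def:I}
I^\mu(x):=\inf_{z\in\cB,\ a\ge0,\ b\ge1}\Big\{\frac{a^2}{8Q(z)}+\Gamma_z(b)+K_x(a,b)\Big\},\qquad x\ge2,
\end{equation}
with the conventions $0/0=0$ and $a^2/0=\infty$ for $a>0$.

\begin{theorem}[Large deviation principle]\label{thm:LDP}
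Assume \eqref{L}. Then $\lam_1$ satisfies an LDP with speed $N$ and good rate function $I^\mu$. This function is continuous and strictly increasing on $[2,\infty)$, and
\begin{equation}\label{tail}
\lim_{N\to\infty}\frac1N\log\P(\lam_1\ge x)=-I^\mu(x)\qquad\text{for every }x>2 .
\end{equation}
\end{theorem}

\begin{example}
If $\psi$ is even and non-decreasing on $[0,\infty)$, then $Q\equiv\psi^*$ and $\E e^{tY_z}\le e^{\Lambda(t)}$. Hence $L_z\le L_{e_1}$, where $e_1=(1,0,\dots)$, by \eqref{HS} below. So $z=e_1$ is optimal and \eqref{def:I} is a problem in two real variables. If instead $\mu$ is bounded, then $Q(z)=(1-\|z\|^2)^2Q(0)$.
\end{example}

Let $\mu_p$ be the standardized Bernoulli law with parameter $p$. The next statement was obtained in \cite{CDG} for the largest eigenvalue when $p\le\frac12$.

\begin{cor}
Let $\mathsf A$ be the adjacency matrix of the Erd\H os--R\'enyi graph $G(N,p)$ with $p\in(0,1)$ fixed, and let $M=(\mathsf A-\E\mathsf A)/\sqrt{p(1-p)N}$. Then $\lam_1(M)$ and $\lam_1(-M)$ satisfy LDPs with speed $N$ and rate functions $I^{\mu_p}$ and $I^{\mu_{1-p}}$, respectively.
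\end{cor}

\begin{proof}
Up to a diagonal matrix of norm $O(N^{-1/2})$, the matrices $M$ and $-M$ are of the form \eqref{def:H} with the bounded laws $\mu_p$ and $\mu_{1-p}$.
\end{proof}

\subsection{The transition to non-universality}

\begin{theorem}[Single transition]\label{thm:single}
Assume \eqref{L}. Then $I^\gamma-I^\mu$ is non-negative and non-decreasing on $[2,\infty)$. There is $x_\mu\in(2,\infty]$ such that $I^\mu(x)=I^\gamma(x)$ for $x\le x_\mu$ and $I^\mu(x)<I^\gamma(x)$ for $x>x_\mu$. Moreover, $x_\mu=\infty$ if and only if $\mu$ is sharp sub-Gaussian.
\end{theorem}

\subsection{Laws with oscillating tails}
Without \eqref{L}, universality survives near the bulk but the full LDP does not. Part (a) below was proved under (H1) in \cite[Theorem 2.8]{CDG}.

\begin{theorem}\label{thm:osc}
\begin{enumerate}[\upshape(a)]
\item For every sub-Gaussian $\mu$ there is $x_0>2$, depending only on $\psi^*$, such that $\frac1N\log\P(\lam_1\ge x)\to-I^\gamma(x)$ for all $x\in(2,x_0)$.
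\item There is a symmetric $\mu$ satisfying {\upshape(H1)} such that, for all sufficiently large $x$,
\[
\liminf_{N\to\infty}\frac1N\log\P(\lam_1\ge x)\le-\frac{x^2}8+3,\qquad
\limsup_{N\to\infty}\frac1N\log\P(\lam_1\ge x)\ge-\frac{x^2}8+5 .
\]
For this law, $\lam_1$ satisfies no LDP with speed $N$.
\end{enumerate}
\end{theorem}

\subsection{The eigenvector in the bounded case}
The description conjectured in \cite[Section 3]{CDG} for bounded entries would give $\|v_1\|_\infty=o(1)$ on the large deviation event. This is false in general. The mechanism is a vertex of high degree, as in the sparse regime \cite{AB}.

\begin{theorem}\label{thm:hub}
For every $x>2$ there is $p_0>0$ with the following property. If $\mu=\mu_p$ with $0<p<p_0$, then for some $c>0$ and all large $N$,
\[
\P\big(\|v_1\|_\infty\le c\ \big|\ \lam_1\ge x\big)\le e^{-cN}.
\]
\end{theorem}

\section{Outlook and open questions}\label{sec:open}

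\subsubsection*{A necessary and sufficient condition}
Condition \eqref{L} is not necessary for each individual law, since sharp sub-Gaussian laws do not need it \cite{GH}. We do not know exactly which laws violating \eqref{L} admit an LDP.

\subsubsection*{The optimal profile}
Theorem \ref{thm:single} does not describe the minimizing $z$. For Bernoulli entries it is natural to ask whether one can always take $z=0$ or $z=e_1$.

\subsubsection*{Other ensembles}
We do not treat complex entries, or a different law on the diagonal.

\section{Proof ideas}\label{sec:ideas}

This section is informal. Let $S$ be the set of the $o(N)$ coordinates where $v_1$ is much larger than $N^{-1/2}$, and let $z$ be the direction of $v_1$ on $S$. Since the pair $(S,z)$ has negligible entropy, we may treat it as deterministic. The quantities
\[
a=\ip z{Hz},\qquad y=(Hz)|_{S^c},\qquad D=H|_{S^c\times S^c}
\]
are then independent. By the Schur complement formula, the compression of $H$ to $\R z\oplus\R^{S^c}$ has an eigenvalue at least $x$ exactly when $a\ge x$ or
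\[
\lam_1\Big(D+\frac{yy^\tran}{x-a}\Big)\ge x .
\]

The three terms of \eqref{def:I} are the costs of the three blocks, with $z$ replaced by its macroscopic entries. The small entries of $z$ affect the Laplace transform of $a$ through their distribution $m$ at scale $N^{-1/4}$, and optimizing over $m$ gives $a^2/8Q(z)$. The same entries contribute a Gaussian term to each coordinate of $\sqrt Ny$, so the event $\|y\|^2\approx b$ costs $\Gamma_z(b)$. Finally, $v_1$ is delocalized on $S^c$, and along delocalized directions $D$ has the Laplace transform of a GOE matrix. The last block therefore costs $K(x,b/(x-a))$ for every $\mu$.

\section{Notational conventions and quoted results}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Constants $C,c>0$ and those implicit in $O(\cdot)$ may depend on $\mu$ and $x$, but never on $\eps$ or $N$. The notation $o(\cdot)$ refers to $N\to\infty$ with all other parameters fixed.

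For $x\ge2$ let
\[
G=G(x):=\int\frac{d\sigma(\lam)}{x-\lam}\in(0,1],\qquad V=V(x):=\int\log(x-\lam)\,d\sigma(\lam).
\]
Recall that $G$ is decreasing, $G+1/G=x$ and $V=\frac12G^2-\log G$. The integrand in \eqref{def:K} is positive exactly on $(G,1/G)$, and
\begin{equation}\label{Kform}
K(x,\rho)=\begin{cases}
I^\gamma(x),&\rho\le G,\\
\frac14(x-\rho)^2+\frac12\log\rho-\frac12V(x),&G\le\rho\le1/G,\\
0,&\rho\ge1/G .
\end{cases}
\end{equation}
For $x$ in a bounded set, $K$ is Lipschitz in $(x,\rho)$. For $a\ge0$ and $b\ge1$,
\begin{equation}\label{Kpos}
K_x(a,b)>0\quad\Longrightarrow\quad x-a>G\ \text{ and }\ b<x/G .
\end{equation}

By independence of the entries, for $w\in\R^N$ and $\theta\in\R$,
\begin{equation}\label{laplace}
\frac1N\log\E e^{N\theta\ip w{Hw}}=2\theta^2\sum_{i,j}w_i^2w_j^2\,\psi\big(c_{ij}\theta\sqrt Nw_iw_j\big),
\end{equation}
where $c_{ij}=2$ for $i\ne j$ and $c_{ii}=\sqrt2$. As $\psi$ is smooth and bounded, $|\psi(t)-\frac12|\le C|t|$. Together with $\|w\|_3^6\le\|w\|^2\|w\|_4^4$, this gives
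\begin{equation}\label{deloc}
\frac1N\log\E e^{\frac N2\ip w{Hw}}=\frac14\|w\|^4+O\big(\sqrt N\|w\|^2\|w\|_4^4\big).
\end{equation}
If $Y$ is independent of $g\sim\gamma$ and $\theta\ge0$, then $\E e^{\theta Y^2}=\E e^{\sqrt{2\theta}gY}$. In particular,
\begin{equation}\label{HS}
\E e^{tY}\le e^{\kappa t^2/2}\ \ \forall t\quad\Longrightarrow\quad
\E e^{\theta Y^2}=\E e^{\sqrt{2\theta}gY}\le(1-2\kappa\theta)^{-1/2}\quad\text{for }0\le\theta<\tfrac1{2\kappa}.
\end{equation}

Besides Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} and the GOE result of \cite{BDG}, we quote four facts. They hold for every sub-Gaussian $\mu$.
\begin{enumerate}[(F1)]
\item For each $M$ there is $C_0$ with $\P(\|H\|>C_0)\le e^{-MN}$ for all large $N$ \cite[Section 4.4]{Ver}.
\item For bounded continuous $f$ and $\eps>0$, the probability that $|\frac1N\Tr f(H)-\int f\,d\sigma|>\eps$ is at most $e^{-MN}$ for every $M$ and all large $N$. This follows from Wigner's theorem and the concentration inequality of \cite{GZ}, in the sub-Gaussian form of \cite[Appendix A]{CDG}, on approximating $f$ by differences of convex Lipschitz functions.
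\item Let $P_N$ be deterministic symmetric matrices of fixed rank whose non-zero eigenvalues do not depend on $N$, the largest being $t>1$. Then $\lam_1(H+P_N)\to t+1/t$ in probability \cite[Theorem 1.1]{PRS}.
\item If $W$ is symmetric with independent centered entries on and above the diagonal, then $\E\|W\|\le C\max_i(\sum_j\E W_{ij}^2)^{1/2}+C(\sum_{i,j}\E W_{ij}^4)^{1/4}$. This is the theorem of \cite{Latala}, applied to the two triangular parts of $W$.
\end{enumerate}

\section{Proofs of the main results}\label{sec:main}

We state the upper and lower bounds without assuming \eqref{L}, so that they also apply to Theorem \ref{thm:osc}. For a unit vector $z\in\R^N$ let $z^{>\delta}:=(z_i1_{|z_i|>\delta})_i\in\cB$.

Let $\cN$ be an infinite set of positive integers. We call $q:\cB\to[0,\infty)$ a \emph{majorant along $\cN$} if for every $\eps\in(0,1)$ and every sufficiently small $\delta>0$ there is $R$ with the following property. For all large $N\in\cN$ and all unit vectors $z\in\R^N$ whose non-zero entries have modulus at least $R/\sqrt N$,
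\begin{equation}\label{major}
\frac1N\log\E e^{N\theta\ip z{Hz}}\le2q(z^{>\delta})\theta^2+\eps\theta\qquad\text{for }0\le\theta\le\eps^{-2}.
\end{equation}
By \eqref{laplace}, the constant $\psi^*$ is always a majorant, and \eqref{major} is automatic for $\theta\le\eps/(2\psi^*)$. Let $I_q$ be defined by \eqref{def:I} with $q$ in place of $Q$, and let $I_q^0$ be the same infimum restricted to $z=0$. The choice $(z,a,b)=(0,0,1)$ has $\rho_x(a,b)=1/x<G$, so
\begin{equation}\label{leGOE}
I_q\le I_q^0\le I^\gamma .
\end{equation}

\begin{prop}[Upper bound]\label{prop:upper}
Let $q$ be a majorant along $\cN$ and let $x>2$. Then
\begin{align}
\limsup_{N\in\cN}\frac1N\log\P(\lam_1\ge x)&\le-I_q(x),\label{up1}\\
\lim_{\delta\downarrow0}\limsup_{N\in\cN}\frac1N\log\P(\lam_1\ge x,\ \|v_1\|_\infty\le\delta)&\le-I_q^0(x).\label{up2}
\end{align}
\end{prop}

\begin{lemma}\label{lem:major}
Under \eqref{L}, $Q$ is a majorant along the set of all positive integers.
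\end{lemma}

These two statements are proved in Section \ref{sec:upper}. We say that unit vectors $z^N\in\R^N$ \emph{realize} $z\in\cB$ if $z^N$ has $o(N)$ non-zero entries and $\sum_iz_i^NX_i\to Y_z$ in law.

\begin{prop}[Lower bound]\label{prop:lower}
Let $z^N$ realize $z\in\cB$. For $x>2$, $a\ge0$, $b\ge1$ and $\eta>0$,
\[
\frac1N\log\P(\lam_1\ge x-\eta)\ge\frac1N\log\P\big(\ip{z^N}{Hz^N}\ge a-\eta\big)-\Gamma_z(b)-K_x(a,b)-o(1).
\]
\end{prop}

\begin{lemma}\label{lem:plant}
Assume \eqref{L}. For $z\in\cB$, $a\ge0$ and $\eta>0$ there are $z^N$ realizing $z$ with
\[
\liminf_{N\to\infty}\frac1N\log\P\big(\ip{z^N}{Hz^N}\ge a-\eta\big)\ge-\frac{a^2}{8Q(z)}-\eta .
\]
\end{lemma}

These are proved in Section \ref{sec:lower}. The last two lemmas concern only the variational problem, and are proved in Section \ref{sec:rate}.

\begin{lemma}[Basic properties]\label{lem:props}
Let $q:\cB\to[0,\psi^*]$. Then $I_q$ is continuous on $[2,\infty)$ and positive on $(2,\infty)$, and $I_q(x)/x$ is non-decreasing. There is $x_0>2$, depending only on $\psi^*$, such that $I_q=I^\gamma$ on $[2,x_0]$.
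\end{lemma}

\begin{lemma}[Monotonicity of the gap]\label{lem:gap}
Under \eqref{L}, $I^\gamma-I^\mu$ is non-decreasing on $[2,\infty)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:LDP}}
By \eqref{leGOE} and Lemma \ref{lem:props}, $I^\mu=I_Q$ vanishes at $2$, is continuous and strictly increasing on $[2,\infty)$, and tends to infinity. So it is a good rate function.

The upper bound in \eqref{tail} follows from Proposition \ref{prop:upper} and Lemma \ref{lem:major}. For the lower bound, let $x'>x$ and fix $(z,a,b)$. Apply Proposition \ref{prop:lower} at $x'$ to the vectors of Lemma \ref{lem:plant}, with $\eta<x'-x$. Letting $\eta\downarrow0$ and optimizing over $(z,a,b)$ gives $\liminf\frac1N\log\P(\lam_1\ge x)\ge-I^\mu(x')$. Now let $x'\downarrow x$.

Since $I^\mu$ is strictly increasing, \eqref{tail} implies $\frac1N\log\P(x\le\lam_1<x')\to-I^\mu(x)$ for $2<x<x'$. By continuity, this yields the LDP lower bound for open sets. By (F2), $\P(\lam_1\le2-\eps)$ decays faster than any exponential in $N$. Combined with \eqref{tail}, this yields the upper bound for closed sets. \qed

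\medskip
For Gaussian entries $Q\equiv\frac12$ and $\Gamma_z=\Gamma_0$. Comparing Theorem \ref{thm:LDP} with \cite{BDG}, we obtain
\begin{equation}\label{GOEform}
\inf_{a\ge0,\ b\ge1}\Big\{\frac{a^2}4+\Gamma_0(b)+K_x(a,b)\Big\}=I^\gamma(x),\qquad x\ge2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:single}}
By \eqref{leGOE} and Lemmas \ref{lem:props} and \ref{lem:gap}, the function $I^\gamma-I^\mu$ is non-negative, continuous and non-decreasing on $[2,\infty)$, and vanishes near $2$. This gives $x_\mu\in(2,\infty]$.

If $\psi^*=\frac12$, then $Q\le\frac12$, and $\Gamma_z\ge\Gamma_0$ by \eqref{HS}. Hence $I^\mu\ge I^\gamma$ by \eqref{GOEform}, and $x_\mu=\infty$.

If $\psi(t_0)>\frac12$ for some $t_0$, take $m=(1-\eps)\delta_s+\eps\delta_{t_0/s}$ in \eqref{def:Q} and let $s\downarrow0$. Since $\psi\ge0$,
\[
Q(0)\ge\tfrac12(1-\eps)^2+2\eps(1-\eps)\psi(t_0),
\]
which exceeds $\frac12$ for small $\eps$. The choice $(z,a,b)=(0,x-G,1)$ has $K_x(a,b)=0$, so $I^\mu(x)\le x^2/(8Q(0))$. As $I^\gamma(x)\sim x^2/4$, we conclude that $x_\mu<\infty$. \qed

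\subsection{Proof of Theorem \ref{thm:osc}(a)}
The upper bound follows from Proposition \ref{prop:upper} and Lemma \ref{lem:props} with $q\equiv\psi^*$. For the lower bound, apply Proposition \ref{prop:lower} at $x+\eta$ with $z^N=z=e_1$, $a=0$ and $b=1$. Since $\P(H_{11}\ge-\eta)\to1$, we get $\liminf\frac1N\log\P(\lam_1\ge x)\ge-I^\gamma(x+\eta)$. Let $\eta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm:hub}}
By \eqref{tail} and \eqref{up2}, it suffices to show that $I^\mu(x)<I_Q^0(x)$ for small $p$.

Let $\xi$ be a Bernoulli variable with parameter $p$. Then $\log\E e^{t(\xi-p)}$ is at most $p(e^t-1-t)\le pt^2e^{|t|}$, and it is also at most $|t|$. Using the first bound for $|t|\le\frac12\log\frac1p$ and the second otherwise, we find
\[
p(1-p)\psi^*\le\max\{\sqrt p,\ 2/\log(1/p)\}.
\]
Since $Q(0)\le\psi^*$ and $2\psi^*\ge1$, \eqref{GOEform} gives $I_Q^0(x)\ge I^\gamma(x)/(2\psi^*)$. Hence $I_Q^0(x)/p\to\infty$ as $p\to0$.

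On the other hand, the choice $(z,a,b)=(e_1,0,x/G)$ has $K_x(a,b)=0$, so $I^\mu(x)\le\Gamma_{e_1}(x/G)$. The square of the standardized variable is at least $\xi(1-p)/p$. Therefore $\Gamma_{e_1}(b)$ is at most the relative entropy of the Bernoulli law with parameter $p'=bp/(1-p)$ with respect to the one with parameter $p$. That entropy is at most $(p'-p)^2/(p(1-p))$. Thus $I^\mu(x)\le C_xp$ for small $p$, with $C_x$ depending only on $x$. \qed

\section{Delocalized rank-one deformations}\label{sec:spike}

In this section we show that the cost of the delocalized block is $K$, for every sub-Gaussian $\mu$. We write $d\tilde w:=(N/2\pi)^{N/2}dw$ for rescaled Lebesgue measure on $\R^N$, so that $\int e^{-\frac N2\ip w{Mw}}d\tilde w=(\det M)^{-1/2}$ for positive definite $M$.

\begin{prop}\label{prop:spikeU}
Fix $x>2$, $\rho\ge0$ and $R\ge1$. For $h\in\R^N$, let $\cE_h$ be the event that some unit vector $u$ with $\|u\|_\infty\le R/\sqrt N$ satisfies $\ip u{Hu}+\ip hu^2\ge x$. Uniformly over deterministic $h$ with $\|h\|^2\le\rho$,
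\[
\P(\cE_h)\le\exp\big(-NK(x,\rho)+o(N)\big).
\]
\end{prop}

\begin{proof}
By \eqref{Kform} we may assume $G\le\rho<1/G$. Put $s:=x-\rho>G$ and fix $\eps\in(0,1)$. Define
\[
F(w):=\ip w{(H-x)w}+\ip hw^2,\qquad Z:=\int_\cU e^{\frac N2F(w)}d\tilde w,
\]
where $\cU:=\{w:\ |\|w\|^2-s|\le3\eps,\ \|w\|_4^4\le N^{-2/3}\}$.

\emph{The mean of $Z$.} Let $\zeta:=\rho+\eps$. On $\cU$ we have $1\le e^{\frac N2\zeta(s+3\eps-\|w\|^2)}$, and
\[
\int_{\R^N}e^{-\frac N2(\zeta\|w\|^2-\ip hw^2)}d\tilde w\le\zeta^{-(N-1)/2}\eps^{-1/2}.
\]
By Fubini's theorem and \eqref{deloc},
\begin{equation}\label{EZ}
\begin{split}
\frac1N\log\E Z&\le\frac{s^2}4-\frac{xs}2+\frac{\rho s}2-\frac12\log\rho+O(\eps)+o(1)\\
&=-\frac{s^2}4-\frac12\log\rho+O(\eps)+o(1).
\end{split}
\end{equation}

\emph{A lower bound for $Z$ on $\cE_h$.} Let $M:=f(H)$ with $f(\lam)=\max\{x-\lam,x-2\}$. Then $M\succeq x-H$ and $M\succeq x-2$. Let $\cG$ be the event that
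\[
\tfrac1N\log\det M\le V+\eps\quad\text{and}\quad\big|\tfrac1N\Tr M^{-1}-G\big|\le\eps .
\]
Since $f(\lam)=x-\lam$ on $[-2,2]$, (F1) and (F2) give $\P(\cG^c)\le e^{-NK(x,\rho)}$ for large $N$.

Fix $H$ in $\cE_h\cap\cG$, and let $u$ be as in the definition of $\cE_h$, so that $F(u)\ge0$. With $r:=\sqrt{s-G}$, consider the symmetric set
\[
\Xi:=\{\xi\in\R^N:\ |\|\xi\|^2-G|\le2\eps,\ 2r|\ip u\xi|\le\eps,\ \|\xi\|_4^4\le N^{-3/4}\}.
\]
Since $\|u\|_4^4\le R^2/N$, we have $ru+\Xi\subset\cU$ for large $N$. As $F$ is a quadratic form,
\[
\tfrac12F(ru+\xi)+\tfrac12F(ru-\xi)=r^2F(u)+F(\xi)\ge-\ip\xi{M\xi}.
\]
By the symmetry of $\Xi$ and the convexity of the exponential,
\[
Z\ge\int_\Xi e^{-\frac N2\ip\xi{M\xi}}d\tilde\xi=(\det M)^{-1/2}\,\mathrm{Prob}(\xi\in\Xi),
\]
where on the right $\xi$ is a centered Gaussian vector with covariance $(NM)^{-1}$. This covariance has norm $O(1/N)$. So the variance of $\|\xi\|^2$ and the means of $\ip u\xi^2$ and $\|\xi\|_4^4$ are all $O(1/N)$, while the mean of $\|\xi\|^2$ is within $\eps$ of $G$. Hence $\mathrm{Prob}(\xi\in\Xi)\ge\frac12$ for large $N$, and $Z\ge\frac12e^{-N(V+\eps)/2}$.

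Markov's inequality, \eqref{EZ} and \eqref{Kform} now give $\frac1N\log\P(\cE_h\cap\cG)\le-K(x,\rho)+O(\eps)+o(1)$. Let $\eps\downarrow0$.
\end{proof}

\begin{prop}\label{prop:spikeL}
Fix $x>2$ and $\rho,R,\eta>0$. Uniformly over deterministic $h$ with $\|h\|^2\ge\rho$ and $\|h\|_\infty\le R/\sqrt N$,
\[
\P\big(\lam_1(H+hh^\tran)\ge x-\eta\big)\ge\exp\big(-NK(x,\rho)-o(N)\big).
\]
\end{prop}

\begin{proof}
Scaling $h$ down can only decrease $\lam_1(H+hh^\tran)$, so by \eqref{Kform} we may assume $\|h\|^2=\rho\le1/G$. Put
\[
e:=h/\|h\|,\qquad\zeta:=\max\{\rho,G\},\qquad s:=x-\zeta,\qquad r:=\sqrt{s-1/\zeta}.
\]
Then $K(x,\rho)=K(x,\zeta)$, and either $\zeta=\rho$ or $r=0$. Let $\cU$ be the set of vectors $re+\xi$ with
\[
|\|\xi\|^2-1/\zeta|\le N^{-1/4},\qquad|\ip e\xi|\le N^{-1/4},\qquad\|\xi\|_\infty\le N^{-1/2}\log N .
\]
A centered Gaussian vector with covariance $(\zeta N)^{-1}\mathrm{Id}$ satisfies these conditions with probability tending to one. Therefore
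\begin{equation}\label{vol}
\frac1N\log\int_\cU d\tilde w=\frac12-\frac12\log\zeta+o(1).
\end{equation}
Uniformly for $w\in\cU$, we have $\|w\|_\infty\le2N^{-1/2}\log N$ for large $N$, and
\begin{equation}\label{gram}
\|w\|^2=s+o(1),\qquad\ip hw^2=\rho r^2+o(1)=\zeta s-1+o(1).
\end{equation}

\emph{The tilted matrix.} For $w\in\cU$, let $\P^w$ have density proportional to $e^{\frac N2\ip w{Hw}}$ with respect to $\P$. Under $\P^w$ the $X_{ij}$ are independent, with laws $d\mu^t(y)=e^{ty-\Lambda(t)}d\mu(y)$ at $t=t_{ij}=\frac12c_{ij}\sqrt Nw_iw_j$. Note that $|t_{ij}|\le t_*:=4N^{-1/2}\log^2N$.

We compare with the untilted matrix by a coupling and (F4), as is done with a different coupling in \cite{CDG}. In a maximal coupling of $X\sim\mu$ and $X^t\sim\mu^t$, for $k\in\{2,4\}$ and $|t|\le1$,
\[
\E|X^t-X|^k\le2^{k-1}\int|y|^k\,\big|e^{ty-\Lambda(t)}-1\big|\,d\mu(y)=O(|t|).
\]
Coupling the entries independently, we obtain $H^w$, distributed as $H$ under $\P^w$, together with an untilted $H$. By (F4), $\E\|H^w-\E H^w-H\|=O(t_*^{1/4})$. Since $\Lambda'(t)=t+O(t^2)$, each entry of $\E H^w-ww^\tran$ is $O(t_*^2/\sqrt N)$, so this matrix has norm $o(1)$. Thus, uniformly in $w$ and $h$,
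\begin{equation}\label{couple}
\E\big\|(H^w+hh^\tran)-(H+P_w)\big\|\to0,\qquad P_w:=ww^\tran+hh^\tran .
\end{equation}

By \eqref{gram}, the Gram matrix of $w$ and $h$ has trace $s+\rho+o(1)$ and determinant $\rho/\zeta+o(1)$. So the two non-zero eigenvalues of $P_w$ converge to $1/G$ and $\min\{\rho,G\}$. Replacing them by their limits changes $P_w$ by $o(1)$ in norm. By (F3) and \eqref{couple}, $\lam_1(H^w+hh^\tran)\to1/G+G=x$ in probability. By \eqref{couple} and interlacing, the spectral distribution of $H^w+hh^\tran$ converges to $\sigma$. Both convergences hold along arbitrary sequences of $w$ and $h$, hence uniformly.

Fix $\eps\in(0,\eta)$, and let $\cE$ be the event that
\[
|\lam_1(H+hh^\tran)-x|\le\eps\quad\text{and}\quad\log\det(x+2\eps-H-hh^\tran)\ge NV(x).
\]
The function $\log(x+2\eps-\lam)$ is bounded below for $\lam\le x+\eps$, and $V(x+2\eps)>V(x)$. Hence $\P^w(\cE)\ge\frac12$ for all $w\in\cU$ and large $N$.

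\emph{The cost of the tilt.} Let
\[
Z:=\int_\cU\exp\Big(\frac N2\ip w{(H+hh^\tran-x-2\eps)w}\Big)d\tilde w .
\]
On $\cE$, extending the integral to $\R^N$ gives $Z\le e^{-NV/2}$. On the other hand, Fubini's theorem, the bound $\P^w(\cE)\ge\frac12$, \eqref{deloc}, \eqref{vol} and \eqref{gram} give
\begin{align*}
\frac1N\log\E[Z1_\cE]&\ge\frac{s^2}4-\frac{(x+2\eps)s}2+\frac{\zeta s-1}2+\frac12-\frac12\log\zeta-o(1)\\
&=-\frac{s^2}4-\frac12\log\zeta-\eps s-o(1).
\end{align*}
By \eqref{Kform}, $\frac1N\log\P(\cE)\ge-K(x,\zeta)-\eps s-o(1)$. Let $\eps\downarrow0$.
\end{proof}

\section{Large deviation upper bound}\label{sec:upper}

\subsection{Proof of Lemma \ref{lem:major}}
We may assume $\eps/(2\psi^*)\le\theta\le\eps^{-2}$. The measure
\[
m:=\sum_{0<|z_i|\le\delta}z_i^2\,\delta_{s_i},\qquad s_i:=\sqrt{2\theta}\,N^{1/4}z_i,
\]
is admissible in the definition of $Q(z^{>\delta})$. We compare $\iint\psi(st)\,d\bar m\,d\bar m$ with the double sum in \eqref{laplace} at $w=z$. Pairs $i\ne j$ with $|z_i|,|z_j|\le\delta$ contribute equally to both. Diagonal terms with $|z_i|\le\delta$ cause a total error of at most $\psi^*\delta^2$. For all other pairs with $z_iz_j\ne0$, the argument of $\psi$ in \eqref{laplace} has the sign of $z_iz_j$ and modulus at least $\theta\delta R\ge\eps\delta R/(2\psi^*)$.

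By \eqref{L}, the total error is at most $\eps^3/2$ if $\delta$ is small and then $R$ is large. Since $2\theta^2\cdot\eps^3/2\le\eps\theta$, we obtain \eqref{major}. \qed

\subsection{Proof of Proposition \ref{prop:upper}}
We use the following form of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Let $F:[0,\infty)\to[0,\infty]$ be convex with $F(0)=0$, and let $F^*(a):=\sup_{\theta\ge0}\{\theta a-F(\theta)\}$. If $\frac1N\log\E e^{N\theta Z}\le F(\theta)+\eps\theta$ for $0\le\theta\le\eps^{-2}$, then for all $a$,
\[
\P(Z\ge a+2\eps)\le\exp\big(-N\min\{F^*(a),1/\eps\}\big).
\]
\end{lemma}

\begin{proof}
Let $f(\theta):=\theta a-F(\theta)$. By Markov's inequality, the probability is at most $e^{-N(f(\theta)+\eps\theta)}$ for each $\theta\in[0,\eps^{-2}]$. If $f(\eps^{-2})\ge0$, take $\theta=\eps^{-2}$. Otherwise $f$, being concave with $f(0)=0$, is negative on $[\eps^{-2},\infty)$, and its supremum over $[0,\eps^{-2}]$ is $F^*(a)$.
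\end{proof}

By (F1) and \eqref{leGOE} we may work on the event $\{\lam_1\ge x,\ \|H\|\le C_0\}$, for a suitable $C_0$ depending on $x$ and $\mu$. Let $\eps>0$ be small and let $N\in\cN$ be large.

\emph{Step 1: choice of scales.} Put $\ell:=\lceil\eps^{-2}\rceil$. Choose $R_0\ge1$ so large that, for large $N$,
\begin{equation}\label{entropy}
\ell\sum_{j\le N/R_0^2}\binom Nj(3/\eps)^j\le e^{\eps N}.
\end{equation}
Given $R_k$ with $k<\ell$, let $T_k:=C_0^2R_k/\eps$. Fix a smooth compactly supported function $\phi_k$ with $0\le\phi_k(t)\le t^2$ everywhere and $\phi_k(t)=t^2$ for $|t|\le T_k$.

For $\theta\le\eps^{-2}$, the third derivative of $e^{\theta\phi_k}$ is bounded by $C'\theta$, where $C'$ depends on $\phi_k$ and $\eps$. Let $z$ be a unit vector. In $\sum_iz_iX_i$, replace the variables $X_i$ with $|z_i|\le\delta$ by standard Gaussians, one at a time. By Taylor's formula, this changes the mean of $e^{\theta\phi_k}$ by $O(C'\theta\sum_{|z_i|\le\delta}|z_i|^3)=O(C'\theta\delta)$. The resulting sum has the law of $Y_{z^{>\delta}}$. Since $\phi_k(t)\le t^2$ and $L_{z^{>\delta}}\ge0$, for all small enough $\delta=\delta_k>0$ we obtain
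\begin{equation}\label{lindeberg}
\log\E\exp\Big(\theta\phi_k\Big(\sum_iz_iX_i\Big)\Big)\le L_{z^{>\delta_k}}(\theta)+\eps\theta,\qquad0\le\theta\le\eps^{-2},
\end{equation}
for every unit vector $z$. Decreasing $\delta_k$ if necessary, choose $R_{k+1}>R_k$ such that \eqref{major} holds with $\delta=\delta_k$ and $R=R_{k+1}$.

\emph{Step 2: decomposition of the eigenvector.} Write $v=v_1$. By the pigeonhole principle, there is $k<\ell$ such that the coordinates with $R_k<\sqrt N|v_i|\le R_{k+1}$ have squared norm at most $\eps^2$. Let $w$ be the restriction of $v$ to $\{i:\sqrt N|v_i|\le R_k\}$. Let $S:=\{i:\sqrt N|v_i|>R_{k+1}\}$, let $v_S$ be the restriction of $v$ to $S$, and put $\beta:=\|v_S\|$. Then $|S|\le N/R_0^2$ and $\beta^2+\|w\|^2\ge1-\eps^2$.

If $\beta\le\eps$, then $u=w/\|w\|$ satisfies $\|u\|_\infty\le2R_\ell/\sqrt N$ and $\ip u{Hu}\ge x-C\eps$. By Proposition \ref{prop:spikeU} with $h=0$, this case has probability at most $\exp(-N(I^\gamma(x)-C\eps)+o(N))$. By \eqref{leGOE}, that is enough for both claims.

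Suppose now that $\beta>\eps$. Then $v_S/\beta$ lies in the set of unit vectors supported on $S$ whose entries there have modulus at least $R_{k+1}/\sqrt N$. Fix a deterministic $\eps$-net of this set, contained in it, of size at most $(3/\eps)^{|S|}$. Let $z$ be a point of the net within $\eps$ of $v_S/\beta$. By \eqref{entropy}, at the price of a factor $e^{\eps N}$ we may treat $(k,S,z)$ as deterministic. Since $\|v-\beta z-w\|\le2\eps$ and $\ip v{(H-x)v}\ge0$,
\begin{equation}\label{test}
\ip{\beta z+w}{(H-x)(\beta z+w)}\ge-C\eps .
\end{equation}

\emph{Step 3: the first two blocks.} Put $\hat z:=z^{>\delta_k}$ and
\[
A:=\ip z{Hz},\qquad Y_j:=\sum_{i\in S}z_iX_{ij}\quad(j\notin S),\qquad B:=\frac1N\sum_{j\notin S}\phi_k(Y_j).
\]
The variables $A$ and $Y_j$, $j\notin S$, are independent. On our event, $A\le C_0$ and $B\le\|Hz\|^2\le C_0^2$.

Let $a$ be the least element of $\{0,\eps,2\eps,\dots\}$ with $A\le a+3\eps$. Let $b$ be the least element of $\{1,1+\eps,\dots\}$ with $B\le b+3\eps$. The number of possible pairs $(a,b)$ does not depend on $N$, so we may fix one. If $a>0$ then $A>a+2\eps$, and if $b>1$ then $B>b+2\eps$. By \eqref{major}, \eqref{lindeberg} and Lemma \ref{lem:chernoff}, the pair $(a,b)$ occurs with probability at most
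\begin{equation}\label{twoblocks}
\exp\Big(-N\min\Big\{\frac{a^2}{8q(\hat z)},\frac1\eps\Big\}-N\min\Big\{\Gamma_{\hat z}(b),\frac1\eps\Big\}\Big).
\end{equation}

\emph{Step 4: the third block.} Condition on the rows of $H$ indexed by $S$. We claim that our event has conditional probability at most
\begin{equation}\label{thirdblock}
\exp\big(-N(K_x(a,b)-C\eps)+o(N)\big).
\end{equation}
We may assume $K_x(a,b)>0$, so that \eqref{Kpos} applies. Define $y_j:=N^{-1/2}Y_j1_{|Y_j|\le T_k}$ for $j\notin S$, and $y_j:=0$ for $j\in S$. Then $\|y\|^2\le B\le b+3\eps$. Since $w$ vanishes on $S$,
\[
|\ip{Hz-y}w|\le\frac{R_k}{NT_k}\sum_{j\notin S}Y_j^2\le\frac{R_kC_0^2}{T_k}=\eps .
\]
So \eqref{test} gives
\begin{equation}\label{test2}
-\beta^2(x-a)+2\beta\ip yw+\ip w{(H-x)w}\ge-C\eps .
\end{equation}
By \eqref{Kpos}, this implies $G\beta^2\le C\|w\|+C\eps$. As $\beta^2+\|w\|^2\ge1-\eps^2$, it follows that $\|w\|\ge c$ when $\eps$ is small.

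The first two terms of \eqref{test2} add up to at most $\ip hw^2$, where $h:=y/\sqrt{x-a}$. Hence $u:=w/\|w\|$ is a unit vector supported on $S^c$, and
\[
\|u\|_\infty\le\frac{R_k}{c\sqrt N},\qquad\ip u{Hu}+\ip hu^2\ge x-C\eps,\qquad\|h\|^2\le\rho_x(a,b)+C\eps .
\]
The vector $h$ is determined by the conditioning. The value of $\ip u{Hu}$ does not change if the rows and columns of $H$ indexed by $S$ are replaced by independent copies, and the resulting matrix is a Wigner matrix independent of the conditioning. Thus Proposition \ref{prop:spikeU} and the Lipschitz continuity of $K$ give \eqref{thirdblock}.

\emph{Step 5: conclusion.} The product of \eqref{twoblocks} and \eqref{thirdblock} is at most
\[
\exp\big(-N\min\{I_q(x),1/\eps\}+C\eps N+o(N)\big).
\]
Summing over $(k,S,z,a,b)$, and letting $N\to\infty$ and then $\eps\downarrow0$, proves \eqref{up1}.

For \eqref{up2}, suppose also that $\|v\|_\infty\le\eps\min_k\delta_k$. When $\beta>\eps$, the entries of $v_S/\beta$ then have modulus at most $\delta_k$. In Step 2, use a net of the smaller set defined by this extra constraint. Then $\hat z=0$, and $I_q$ can be replaced by $I_q^0$ in the last bound. \qed

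\section{Large deviation lower bound}\label{sec:lower}

\subsection{Proof of Proposition \ref{prop:lower}}
We may assume $\Gamma_z(b)<\infty$. We may also assume $a<x$, since $\lam_1\ge\ip{z^N}{Hz^N}$. Let $S$ be the support of $z^N$ and let $n:=N-|S|$. Define
\[
A:=\ip{z^N}{Hz^N},\qquad y:=(Hz^N)|_{S^c},\qquad D:=H|_{S^c\times S^c},\qquad h:=y/\sqrt{x-a}.
\]
Then $A$, $y$ and $D$ are independent.

Suppose that $A\ge a-\eta$ and $\lam_1(D+hh^\tran)\ge x-\eta$. Let $u\in\R^{S^c}$ be a top unit eigenvector of $D+hh^\tran$, and put $v:=\beta z^N+u$ with $\beta:=\ip yu/(x-a)$. Then
\begin{align*}
\ip v{(H-x+\eta)v}&\ge-\beta^2(x-a)+2\beta\ip yu+\ip u{(D-x+\eta)u}\\
&=\ip u{(D+hh^\tran-x+\eta)u}\ge0,
\end{align*}
so $\lam_1\ge x-\eta$. It remains to bound $\P(\lam_1(D+hh^\tran)\ge x-\eta)$ from below.

Fix $0<b''<b'<b$ and $\eps>0$, and let $Y_1,Y_2,\dots$ be independent copies of $Y_z$. By Cram\'er's theorem and monotone convergence, there are $k$ and $T$ such that
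\begin{equation}\label{block}
\P\Big(\sum_{j\le k}Y_j^2>kb',\ \max_{j\le k}|Y_j|<T\Big)>e^{-k(\Gamma_z(b)+\eps)}.
\end{equation}
The coordinates of $\sqrt Ny$ are independent, identically distributed, and converge in law to $Y_z$. The event in \eqref{block} is open, so for large $N$ the same inequality holds for any $k$ of these coordinates. Split $S^c$ into groups of size $k$ and impose this event on each group. On the fewer than $k$ remaining coordinates, impose only the bound $T$. Since $n/N\to1$,
\[
\P\big(\|y\|^2\ge b'',\ \|y\|_\infty\le T/\sqrt N\big)\ge\exp\big(-N(\Gamma_z(b)+\eps)-o(N)\big).
\]

Condition on such a $y$. The matrix $\sqrt{N/n}\,D$ is an $n\times n$ Wigner matrix. Apply Proposition \ref{prop:spikeL} to it, with the vector $(N/n)^{1/4}h$ and with $\eta/2$ in place of $\eta$. For large $N$ this gives $\lam_1(D+hh^\tran)\ge x-\eta$ with conditional probability at least $\exp(-NK(x,b''/(x-a))-o(N))$. Multiply the three probabilities, then let $\eps\downarrow0$ and $b''\uparrow b$. \qed

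\subsection{Proof of Lemma \ref{lem:plant}}
Let $m=\sum_lm_l\delta_{s_l}$ be admissible in \eqref{def:Q} and let $\theta>0$. Start from the non-zero entries of $z$. For each $l$, append $\lfloor2\theta m_l\sqrt N/s_l^2\rfloor$ entries equal to $s_l/(\sqrt{2\theta}N^{1/4})$. Pad with zeros to length $N$. The resulting vector has norm $1+o(1)$; let $z^N$ be its normalization. It has $O(\sqrt N)$ non-zero entries, and it realizes $z$ by the central limit theorem. Put $A:=\ip{z^N}{Hz^N}$.

Since $A$ is centered with variance $2/N$, the case $a=0$ holds for any $m$ and $\theta$. So let $a>0$. We may assume $Q:=Q(z)>0$. Take $\theta:=a/(4Q)$, and choose $\kappa\in(0,\min\{a,\eta\})$ with $(a+\kappa)^2\le a^2+8Q\eta$. By \eqref{laplace} and \eqref{L}, for every $\theta'>0$,
\[
\frac1N\log\E e^{N\theta'A}\to F(\theta'):=2\theta'^2\iint\psi\Big(\frac{\theta'}\theta st\Big)\,d\bar m(s)\,d\bar m(t).
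\]
Dilations of $m$ are admissible, so $F(\theta')\le2Q\theta'^2$ for all $\theta'>0$. Choose $m$ so close to optimal that
\begin{equation}\label{nearopt}
F(\theta)>2Q\theta^2-\frac{\kappa^2}{8Q}.
\end{equation}

With $\tau:=\kappa/(4Q)<\theta$, we have
\[
\E\big[e^{N\theta A}1_{\pm(A-a)>\kappa}\big]\le e^{-N\tau(\kappa\pm a)}\,\E e^{N(\theta\pm\tau)A}\le\exp\Big(N\Big(2Q\theta^2-\frac{\kappa^2}{8Q}\Big)+o(N)\Big).
\]
By \eqref{nearopt}, the event $|A-a|\le\kappa$ carries at least half of $\E e^{N\theta A}$ for large $N$. Therefore
\[
\liminf_{N\to\infty}\frac1N\log\P(|A-a|\le\kappa)\ge F(\theta)-\theta(a+\kappa)\ge-\frac{(a+\kappa)^2}{8Q}\ge-\frac{a^2}{8Q}-\eta.\qed
\]

\section{Properties of the rate function}\label{sec:rate}

\subsection{Proof of Lemma \ref{lem:props}}
Fix $x_1>2$. For $x\in[2,x_1]$ we have $1/G\le x_1$, so $K_x(a,b)=K(x,\min\{\rho_x(a,b),x_1\})$. Since $b\ge1$, the map $x\mapsto\min\{\rho_x(a,b),x_1\}$ is $x_1^2$-Lipschitz. Thus $K_x(a,b)$ is Lipschitz in $x\in[2,x_1]$, uniformly in $(a,b)$, and $I_q$ is continuous.

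We have $\E e^{tY_z}\le e^{\psi^*t^2}$ and $\E Y_z^2=1$. By \eqref{HS} and Taylor expansion, $L_z(\theta)\le\theta+C\theta^2$ for $0\le\theta\le c$, with constants depending only on $\psi^*$. Hence, for some $c_*>0$ depending only on $\psi^*$,
\begin{equation}\label{coercive}
\frac{a^2}{8q(z)}+\Gamma_z(b)\ge c_*\min\{1,\ a^2+(b-1)^2\}.
\end{equation}
For $x>2$ we have $K_x(a,b)=I^\gamma(x)>0$ whenever $(a,b)$ is close to $(0,1)$. So \eqref{coercive} gives $I_q(x)>0$.

Choose $x_0>2$ with $G(x_0)\ge\frac34$ and $I^\gamma(x_0)\le c_*/10$, and let $x\in[2,x_0]$. If $K_x(a,b)<I^\gamma(x)$, then $\rho_x(a,b)>\frac34$, so $(b-1)+\frac34a>\frac12$. This forces $a^2+(b-1)^2\ge\frac4{25}$, and then \eqref{coercive} exceeds $I^\gamma(x)$. With \eqref{leGOE}, we get $I_q=I^\gamma$ on $[2,x_0]$.

Finally, let $2\le x<x'$ and $t:=x/x'$. Given $(z,a,b)$, put $a_t:=ta$ and $b_t:=1+t(b-1)\ge tb$. Then $a_t^2\le ta^2$, and $\Gamma_z(b_t)\le t\Gamma_z(b)$ by convexity. Also $\rho_x(a_t,b_t)\ge\rho_{x'}(a,b)$, and $K(x,\rho)\le tK(x',\rho)$ by \eqref{def:K}. Hence $I_q(x)\le tI_q(x')$. \qed

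\subsection{Proof of Lemma \ref{lem:gap}}
The main step is to show that $b$ can always be increased at no more than the Gaussian price, without decreasing $Q$.

\begin{lemma}\label{lem:OU}
Assume \eqref{L}. For $z\in\cB$ and $1\le b\le b'$, there is $z'\in\cB$ with
\[
Q(z')\ge Q(z)\qquad\text{and}\qquad\Gamma_{z'}(b')\le\Gamma_z(b)+\Gamma_0(b')-\Gamma_0(b).
\]
\end{lemma}

\begin{proof}
Assume $b<b'$ and $\Gamma_z(b)<\infty$. Put $\tau:=(b-1)/(b'-1)\in[0,1)$ and $z':=\sqrt\tau\,z$. If $m$ is admissible for $z$, then $m+(1-\tau)(\|z_+\|^2\delta_s+\|z_-\|^2\delta_{-s})$ is admissible for $z'$. Letting $s\to+\infty$ and using \eqref{L} gives $Q(z')\ge Q(z)$.

Next, $Y_{z'}$ has the law of $\sqrt\tau\,Y_z+\sqrt{1-\tau}\,g'$ with $g'\sim\gamma$ independent of $Y_z$. Let $\theta\ge0$ and $u:=1-2\theta(1-\tau)$. If $u\le0$ then $L_{z'}(\theta)=\infty$. Otherwise, integrating out $g'$ gives
\[
L_{z'}(\theta)=-\tfrac12\log u+L_z(\theta\tau/u)\ge-\tfrac12\log u+\theta\tau b/u-\Gamma_z(b).
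\]
Therefore $\theta b'-L_{z'}(\theta)\le\Gamma_z(b)+\frac12f(u)$, where
\[
f(u):=\frac{1-u}{1-\tau}\Big(b'-\frac{\tau b}u\Big)+\log u .
\]
The function $f$ is concave on $(0,\infty)$. Since $b=\tau b'+1-\tau$, its derivative vanishes at $u=b/b'$. Its maximum is thus $f(b/b')=b'-b-\log(b'/b)=2(\Gamma_0(b')-\Gamma_0(b))$.
\end{proof}

Put $W(x,\rho):=I^\gamma(x)-K(x,\rho)=\frac12\int_0^\rho(x-t-1/t)_+\,dt$, so that
\begin{equation}\label{gain}
I^\gamma(x)-I^\mu(x)=\sup_{z,a,b}\Big\{W(x,\rho_x(a,b))-\frac{a^2}{8Q(z)}-\Gamma_z(b)\Big\}\ge0 .
\end{equation}
The difference vanishes at $2$, so fix $2<x<x'$. We show that the value of each triple $(z,a,b)$ in \eqref{gain} is at most $I^\gamma(x')-I^\mu(x')$.

This is clear if $\rho_x(a,b)\le G(x)$, as then $W=0$. If $\rho_x(a,b)>1/G(x)$, move $(a,b)$ along the segment towards $(0,1)$ until $\rho_x(a,b)=1/G(x)$. This leaves $W$ unchanged and does not increase the two costs. So we may assume $G(x)<\rho_x(a,b)\le1/G(x)$. By Lemma \ref{lem:OU}, it is enough to find $b'\ge b$ with
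\begin{equation}\label{path}
W(x',\rho_{x'}(a,b'))-\Gamma_0(b')\ge W(x,\rho_x(a,b))-\Gamma_0(b).
\end{equation}

Define continuous functions $b(r)$ and $\rho(r)=b(r)/(r-a)$ on $[x,x']$, with $b(x)=b$, as follows. Keep $b(r)$ constant as long as $G(r)>a$, and keep $\rho(r)$ constant once $G(r)\le a$. Then $b(r)$ is non-decreasing and $\rho(r)$ is non-increasing, so $\rho(r)\le1/G(r)$ throughout. Writing $G=G(r)$, for $G\le\rho\le1/G$ we have
\[
\partial_rW(r,\rho)=\tfrac12(\rho-G),\qquad\partial_\rho W(r,\rho)=\frac{(\rho-G)(1/G-\rho)}{2\rho}.
\]
In the first phase $r-a>r-G=1/G$. As long as $\rho>G$,
\[
\frac d{dr}W(r,\rho(r))=\frac{\rho-G}2\Big(1-\frac{1/G-\rho}{r-a}\Big)\ge0 .
\]
In particular $W$ stays positive, so the inequality $\rho>G$ persists. It also persists in the second phase, because $G$ decreases. There $0<r-a\le1/G$, and
\[
\frac d{dr}\big[W(r,\rho)-\Gamma_0(b(r))\big]=\frac{\rho-G}2-\frac\rho2\Big(1-\frac1{b(r)}\Big)=\frac12\Big(\frac1{r-a}-G\Big)\ge0 .
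\]
Hence \eqref{path} holds with $b'=b(x')$. \qed

\section{Proof of Theorem \ref{thm:osc}(b)}\label{sec:osc}

We build a law whose tail at scale $\sqrt N$ alternates between those of Gaussians with variances $2$ and $1$. A single large diagonal entry is cheap along one subsequence of dimensions and expensive along the other.

\subsection{The law}
Let $y_0:=0$ and $y_j:=10^4\,j!$ for $j\ge1$. Let $U$ be the even $C^1$ function with $U(0)=0$ such that, on $(y_j,y_{j+1})$, $U''=\frac12$ for even $j$ and $U''=1$ for odd $j$. Let $d\nu=Z^{-1}e^{-U(y)}dy$, where $\sqrt{2\pi}\le Z\le\sqrt{4\pi}$, and let $\Lambda_\nu$ be the log-Laplace transform of $\nu$.

If $Y$ follows an exponential tilt of $\nu$, integration by parts gives $\Cov(Y,U'(Y))=1$. Both $U'(y)-y/2$ and $y-U'(y)$ are non-decreasing, so they have non-negative covariance with $Y$. Hence $1\le\Var Y\le2$, that is, $1\le\Lambda_\nu''\le2$. Define
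\[
\mu:=(1-\omega)\delta_0+\omega\nu,\qquad\omega:=1/\Lambda_\nu''(0)\in[\tfrac12,1].
\]
This law is symmetric with variance one, and $\Lambda(t)\le\Lambda_\nu(t)\le t^2$, so $\psi\le1$. With $\omega_t:=\omega e^{\Lambda_\nu(t)-\Lambda(t)}$ we have $1-\omega_t\le e^{-\Lambda_\nu(t)}\le e^{-t^2/2}$, and so
\[
\Lambda''(t)=\omega_t\Lambda_\nu''(t)+\omega_t(1-\omega_t)\Lambda_\nu'(t)^2\le2+4t^2e^{-t^2/2}.
\]
Thus (H1) holds. Put $N_j:=y_jy_{j+1}$ for $j\ge1$. Then $y_j/\sqrt{N_j}\to0$ and $y_{j+1}/\sqrt{N_j}\to\infty$.

\subsection{Even indices}
Let $N=N_j$ with $j$ even. On $[0,y_{j+1}]$ we have $U(y)\le y^2/4+yy_j$. So for fixed $a>0$,
\[
\P(H_{11}\ge a)\ge\omega Z^{-1}\exp\big(-U(a\sqrt{N/2}+1)\big)\ge\exp\big(-Na^2/8-o(N)\big).
\]
Since $U(y)=y^2/4$ on $[-y_1,y_1]$, we have $L_{e_1}(\frac14)\ge\log(y_1/\sqrt{4\pi})>7$. By Legendre duality there is $b\ge1$ with $b/4-\Gamma_{e_1}(b)\ge6$.

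For large $x$, take $a:=x-bG(x)>0$. Then $K_x(a,b)=0$. As $xG\ge1$ and $G\to0$, we have $a^2/8\le x^2/8-b/4+1$. Proposition \ref{prop:lower} with $z^N=z=e_1$ now gives, for every $\eta>0$,
\[
\liminf_{j\text{ even}}\frac1N\log\P(\lam_1\ge x-\eta)\ge-\frac{x^2}8+5 .
\]
Replacing $x$ by $x+\eta$ and letting $\eta\downarrow0$ proves the second inequality of the theorem.

\subsection{Odd indices}
Let $N=N_j$ with $j$ odd. On $[0,y_{j+1}]$ we have $U'(y)\ge y-y_j$. So for $0\le t\le y_{j+1}-y_j$, the solution of $U'(y)=t$ is at most $t+y_j$. Integrating in $t$ gives $\max_y\{ty-U(y)\}\le t^2/2+ty_j$. Since $U''\ge\frac12$, it follows that
\[
\Lambda(t)\le\Lambda_\nu(t)\le t^2/2+ty_j+1 .
\]
Hence $\psi(t)\le\frac12+o(1)$, uniformly for $|t|/\sqrt N$ in compact subsets of $(0,\infty)$. In \eqref{laplace}, use this bound for pairs of coordinates that both exceed $\delta$ in modulus, and use $\psi\le1$ for all other pairs. This shows that $q(z):=1-\frac12\|z\|^4$ is a majorant along $\{N_j:j\text{ odd}\}$. By Proposition \ref{prop:upper}, the first inequality of the theorem follows from
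\begin{equation}\label{oddgoal}
I_q(x)\ge x^2/8-3\qquad\text{for all large }x .
\end{equation}

Fix $(z,a,b)$, and put $p:=\|z\|^2$ and $\rho:=\rho_x(a,b)$. If $\rho<G$, the cost of the triple is at least $I^\gamma(x)\ge x^2/8$ for large $x$. If $\rho>1/G$, we move $(a,b)$ towards $(0,1)$ as before. So we may assume $\rho\in[G,1/G]\subset[1/x,x]$, and then $b=\rho(x-a)\le x^2$.

We have $\E e^{tY_z}\le e^{(1+p)t^2/2}$. Take $\theta:=\frac14(1-p^2/12)$, for which $1-2(1+p)\theta\ge\frac1{24}(1-p+p^2)\ge\frac1{48}$. By \eqref{HS},
\[
\Gamma_z(b)\ge\frac b4-\frac{p^2x^2}{48}-\frac12\log48 .
\]
We also have $1/q(z)\ge1+p^2/2$, and $V(x)\le\log x$ by Jensen's inequality. Using \eqref{Kform} and the identity $a^2+2b+(x-\rho)^2=x^2+(a-\rho)^2$, we find that the cost of $(z,a,b)$ is at least
\[
\frac{x^2}8-\frac12\log48+\Big[\frac{(a-\rho)^2}8+\frac{p^2a^2}{16}+\frac{(x-\rho)^2}{16}-\frac{p^2x^2}{48}\Big]+\Big[\frac{(x-\rho)^2}{16}+\frac12\log\frac\rho x\Big].
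\]
The first bracket is non-negative, because $x^2\le3(a^2+(\rho-a)^2+(x-\rho)^2)$. The second is at least $-\frac12\log2$ if $\rho\ge x/2$. Otherwise it is at least $x^2/64-\log x$, which is positive for large $x$. Since $\frac12\log96<3$, this proves \eqref{oddgoal}.

\subsection{Failure of the LDP}
An LDP with speed $N$ and any rate function $J$ would give, for $x'<x$,
\[
\limsup_{N\to\infty}\frac1N\log\P(\lam_1\ge x)\le-\inf_{[x,\infty)}J\le-\inf_{(x',\infty)}J\le\liminf_{N\to\infty}\frac1N\log\P(\lam_1\ge x').
\]
For large $x$ and $x'$ close to $x$, this contradicts the two inequalities just proved. \qed

\end{document}
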